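\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\arrow}{\longrightarrow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}

\newtheoremstyle{colon}{\medskipamount}{\medskipamount}
  {\normalfont}{}{\bfseries}{:}{ }{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewenvironment{proof}{\par\noindent{\bf Proof:}\ }
  {\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Desingularization of hyperk\"ahler varieties\\[1mm]
via holomorphic vector fields}
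\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small
\hspace{0.2\linewidth}
\begin{minipage}[t]{0.7\linewidth}
Let $M$ be a singular hyperk\"ahler or hypercomplex variety. By a
theorem of Verbitsky, normalizing $M$ in any induced complex structure
gives one and the same hyperk\"ahler (respectively, hypercomplex)
manifold. We give a short elementary proof, which needs no hypothesis
on the singularities. The operator $J$, with its antiholomorphic
variables frozen at a smooth point, gives holomorphic vector fields
whose flows parametrize a branch of $(M,I)$.
\end{minipage}
}

\setcounter{section}{-1}
\section{Introduction}

The argument is arranged in four sections.

\begin{itemize}

\item Section \ref{sec:analytic} lists the textbook facts about
analytic varieties which we use, and recalls what an almost complex
structure on a singular variety is.

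\item Section \ref{sec:hk} recalls Verbitsky's definitions of
hypercomplex and hyperk\"ahler varieties.

\item Section \ref{sec:branches} contains the main step. In
$I$-holomorphic coordinates, $J$ acts at a point $z$ by
$v\mapsto a(z,\bar z)\bar v$, where $a$ is a holomorphic matrix. We fix
a smooth point $q$ on a branch $X$ of $(M,I)$ and consider the
holomorphic vector fields $z\mapsto a(z,\bar q)\bar v$, for
$v\in T_qX$. They are tangent to $X$ by the identity theorem, and they
span a space of dimension $\dim X$ at the origin by continuity. Hence
$X$ is smooth.

\item In Section \ref{sec:desing} we deduce the desingularization
theorem (\cite{V1}, Theorem 6.1), without its assumption that the
singularities are locally homogeneous.

\end{itemize}

The proof in \cite{V1} shows that the tangent cone of $M$ is
trianalytic, therefore totally geodesic, therefore a union of linear
subspaces. Local homogeneity, together with the compatibility of
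normalization and completion, carries this back to $M$. In \cite{V2},
Verbitsky removed the homogeneity assumption by constructing a
contracting automorphism of the completed local ring. The two parts are
combined in \cite{V3}, and we know of no other proof. The proof below
replaces both parts by Theorem \ref{thm:branches}. It uses no tangent
cones, connections or completions, and takes only definitions from
these papers. We do not reprove their additional result that $M$ is
locally a union of linear subspaces (\cite{V2}, Section 3).

The tools are classical. Treating $z$ and $\bar z$ as independent
variables is familiar, for instance, from Calabi's diastasis \cite{C}.
In the present setting, the closest precedent is the homomorphism $e_I$
of \cite{V2}, which freezes the antiholomorphic variables of a formal
function at the singular point itself. Proving smoothness by
integrating tangent vector fields goes back to Rossi \cite{R}; a related
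criterion is Nobile's theorem on the Nash blow-up \cite{N}. The passage
from smooth branches to the normalization follows the outline of
\cite{V1}, Section 6.


\section{Complex and real analytic varieties}
\label{sec:analytic}

\subsection{Branches and normalization}

By a {\bf complex variety} we mean a reduced complex analytic space
$M$. Its set of non-singular points is written $M^{ns}$. The germ of $M$
at a point $x$ is a finite union of irreducible germs, none of which
contains another. These are the {\bf branches} of $M$ at $x$.

\begin{proposition}\label{prop:standard}
Let $M$ be a complex variety.
\begin{description}
\item[(i)] Embed a neighbourhood of $x\in M$ in $\C^N$, and consider a
branch of dimension $m$ at $x$. There are arbitrarily small open
neighbourhoods $U\subset\C^N$ of $x$ in which the branch is represented
by a set $X\subset M\cap U$ with the following properties. It is the
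common zero set of holomorphic functions on $U$. The $m$-dimensional
manifold $X^{ns}$ is connected and dense in $X$, and it contains a point
near which $X$ coincides with $M$.

\item[(ii)] A proper analytic subgerm of an irreducible germ has
strictly smaller dimension.

\item[(iii)] The normalization of $M$ is unique up to a unique
isomorphism over $M$, and being the normalization is a local property
over $M$. Suppose that $M$ is a finite union of closed complex
submanifolds $X_i$, with $X_i\cap X_j$ nowhere dense in $X_i$ for
$i\ne j$. Then the normalization is $\coprod X_i\arrow M$.
\end{description}
\end{proposition}

\begin{proof}
These are standard. Parts (i) and (ii) come from the local
parametrization theorem (\cite{GuR}, Chapter III). For (iii), see
\cite{GrR}, Chapter 8.
\end{proof}

\begin{claim}\label{claim:polar}
Let $D\subset\C^m$ be a ball centred at $0$, and $F(s,t)$ a function on
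$D\times D$ which is holomorphic in $(s,\bar t)$. If $F(s,s)=0$ for all
$s$, then $F=0$.
\end{claim}

\begin{proof}
Write $F=\sum c_{\alpha\beta}s^\alpha\bar t^\beta$ near the origin.
Applying $\partial^\alpha\bar\partial^\beta$ to $F(s,s)$ at $s=0$ gives
$\alpha!\,\beta!\,c_{\alpha\beta}=0$.
\end{proof}

\subsection{Almost complex structures}

The terminology here is that of \cite{V1}, Section 2. A {\bf real
analytic variety} $M$ is locally a real analytic subset of an open set
in $\R^r$, and its functions are the restrictions of real analytic
functions. The sheaf of differentials $\Omega^1_M$ is generated by
$dx_1,\dots,dx_r$. Its fibre at $p$ is dual to the Zariski tangent space
$T_pM\subset\R^r$.

An {\bf almost complex structure} on $M$ is an endomorphism $L$ of
$\Omega^1_M$ with $L^2=-1$. We use the same letter for the dual operator
on each $T_pM$. Near a given point we can write
$L\,dx_i=\sum_j l_{ij}\,dx_j$, where $l=(l_{ij})$ is a real analytic
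matrix function on an open subset of $\R^r$. For all $p\in M$ near that
point we then have
\begin{equation}\label{eq:matrix}
  Lv=l(p)\,v,\qquad v\in T_pM.
\end{equation}

A complex variety has an underlying real analytic variety, obtained from
local holomorphic embeddings in $\C^N=\R^{2N}$. It carries the
{\bf complex structure operator}
$dz_j\mapsto\sqrt{-1}\,dz_j$, $d\bar z_j\mapsto-\sqrt{-1}\,d\bar z_j$.
On $T_pM\subset\C^N$ this operator is multiplication by $\sqrt{-1}$. An
almost complex structure $L$ on $M$ is {\bf integrable} if $M$ and $L$
arise in this way from a complex variety, which is then written $(M,L)$.


\section{Singular hyperk\"ahler varieties}
\label{sec:hk}

The next two definitions are taken from \cite{V1}, Sections 2
and 3.\footnote{Bielawski \cite{B} has introduced a different notion of
hypercomplex space, designed to accommodate finite quotients. We do not
consider it here.}

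\begin{definition}\label{def:hc}
A {\bf hypercomplex variety} is a real analytic variety with almost
complex structures $I$, $J$, $K$ satisfying $IJ=-JI=K$, for which every
operator $\alpha I+\beta J+\gamma K$, with
$(\alpha,\beta,\gamma)$ a unit vector in $\R^3$, is integrable. These
operators are the {\bf induced complex structures}.
\end{definition}

Two induced complex structures anticommute exactly when the
corresponding unit vectors are orthogonal. From now on, the letters $I$,
$J$, $K$, $L$ may denote any induced complex structures.

\begin{definition}\label{def:hk}
A {\bf hyperk\"ahler variety} is a hypercomplex variety $M$ together
with a Euclidean scalar product $g_p$ on each $T_pM$ and, for each pair
$I$, $J$ of anticommuting induced complex structures, a holomorphic
2-form $\Omega_{I,J}$ on $(M,I)$. These are required to satisfy
\begin{equation}\label{eq:metric}
  g_p(u,v)=-\Re\Omega_{I,J}(u,Jv),\qquad p\in M,\quad u,v\in T_pM.
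\end{equation}
\end{definition}

On a manifold this gives a hyperk\"ahler metric in the usual sense, as
remarked in \cite{V1}. Since the definition does not require the forms
to be closed, we include the verification.

\begin{lemma}\label{lem:smooth}
Let $M$ be a non-singular hyperk\"ahler variety. Then $g$ is a smooth
metric, and it is K\"ahler for each induced complex structure $J$.
\end{lemma}

\begin{proof}
Choose induced $I$, $K$ so that $I$, $J$, $K$ anticommute pairwise. By
\eqref{eq:metric}, $g$ is smooth, and
\[ \omega:=g(\cdot,J\cdot)=\Re\Omega_{I,J}=\Re\Omega_{K,J}. \]
In particular $\omega$ is skew, so $g$ is Hermitian for $J$. The form
$\eta=d\omega$ is the real part of a $(3,0)$-form for $I$, and also of a
$(3,0)$-form for $K$. Hence each of $I$, $K$ can be moved from any
argument of $\eta$ to any other, and
\[ \eta(IKu,v,w)=\eta(u,Iv,Kw)=\eta(KIu,v,w). \]
Since $IK=-KI$ is invertible, $d\omega=0$.
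\end{proof}


\section{Branches of a hypercomplex variety}
\label{sec:branches}

In the following theorem, $J$ need not be integrable.

\begin{theorem}\label{thm:branches}
Let $M$ be a complex variety with complex structure operator $I$.
Suppose that the underlying real analytic variety has an almost complex
structure $J$ with $IJ=-JI$. Then every branch of $M$ at every point $x$
is smooth.
\end{theorem}

\begin{proof}
Embed a neighbourhood of $x$ holomorphically in $\C^N$, with $x=0$. We
use the Euclidean norm on $\C^N$ and the operator norm on matrices.

\medskip

{\bf Step 1: the vector fields.} Split the matrix \eqref{eq:matrix} of
$J$ into its $\C$-linear and antilinear parts. This gives
$Jv=P(p)v+A(p)\bar v$, where $P$, $A$ are real analytic complex
$N\times N$ matrices defined near $0\in\C^N$. Since $J$ is antilinear on
the complex subspace $T_pM$, the first term vanishes for $v\in T_pM$.
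Expanding $A$ in powers of $z$ and $\bar z$, we obtain a ball
$B\subset\C^N$ centred at $0$ and a holomorphic matrix function $a$ on
$B\times B$ such that
\begin{equation}\label{eq:J}
  Jv=a(p,\bar p)\,\bar v,\qquad p\in M\cap B,\quad v\in T_pM.
\end{equation}
Fix $C>\|a(0,0)\|$, and shrink $B$ so that
\begin{equation}\label{eq:bounds}
  \|a(z,w)\|\le C,\qquad \|a(z,w)-a(0,w)\|\le\frac1{2C}
  \qquad\text{for } z,w\in B.
\end{equation}

Take a branch of $M$ at $0$, of dimension $m$. Represent it by
$X\subset U\subset B$ as in Proposition \ref{prop:standard} (i), and fix
a point $q\in X^{ns}$ near which $X$ coincides with $M$. The set
$V=\{\bar v : v\in T_qX\}$ is a complex subspace of $\C^N$ of dimension
$m$. For $u\in V$, define a holomorphic vector field on $U$ by
\[ \xi_u(z)=a(z,\bar q)\,u. \]

{\bf Step 2: the linear map $u\mapsto\xi_u(0)$ is injective.} Let
$u=\bar v$, where $v\in T_qX=T_qM$. By \eqref{eq:J} and the first bound
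in \eqref{eq:bounds},
\[ |u|=|J(Jv)|\le C\,|Jv|=C\,|a(q,\bar q)u|. \]
The second bound now gives
\[ |\xi_u(0)|=|a(0,\bar q)u|\ge\frac{|u|}{C}-\frac{|u|}{2C}
   =\frac{|u|}{2C}. \]

{\bf Step 3: if a holomorphic function $f$ on $U$ vanishes on $X$, then
so does its derivative $\xi_uf$.} Let $\phi:D\arrow X^{ns}$ be a
holomorphic chart on a ball $D\subset\C^m$ centred at $0$, with
$\phi(0)=q$ and with $\phi(D)$ open in $M$. Choose $e\in\C^m$ with
$\phi'(0)e=\bar u$, and put $v(t)=\phi'(t)e\in T_{\phi(t)}X$. The
function
\[
  F(s,t)=df_{\phi(s)}\Big(a\big(\phi(s),\overline{\phi(t)}\big)\,
  \overline{v(t)}\Big)
\]
is holomorphic in $(s,\bar t)$. When $s=t$, formula \eqref{eq:J} shows
that $df$ is being applied to $Jv(t)$. This vector lies in
$T_{\phi(t)}M=T_{\phi(t)}X$, so $F(t,t)=0$. By Claim \ref{claim:polar},
$F=0$. In particular,
\[ (\xi_uf)(\phi(s))=F(s,0)=0. \]
Thus $\xi_uf$ vanishes on a non-empty open subset of $X^{ns}$. Since
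$X^{ns}$ is connected and dense in $X$, it vanishes on all of $X$.

\medskip

{\bf Step 4: the flows give a chart.} Let $\gamma_u$ be the solution of
\[ \gamma_u'(\tau)=\xi_u(\gamma_u(\tau)),\qquad\gamma_u(0)=0. \]
The field $\xi_u$ is linear in $u$. So for small $u\in V$ the solution
exists in $U$ for all complex $|\tau|<2$, and it is holomorphic in
$(u,\tau)$. Put $E(u)=\gamma_u(1)$.

For $f$ as in Step 3 and $k\ge0$, the $k$-th derivative of
$f\circ\gamma_u$ at $0$ is $(\xi_u^kf)(0)$. This is zero, by Step 3
applied $k$ times. Hence $f(E(u))=0$ for all such $f$, that is,
$E(u)\in X$.

We have $E(0)=0$ and $E(\tau u)=\gamma_u(\tau)$ for small $\tau$, so
$dE_0(u)=\xi_u(0)$. By Step 2, $E$ is an immersion at $0$. Therefore the
irreducible $m$-dimensional germ $(X,0)$ contains the germ of an
$m$-dimensional complex submanifold. By Proposition
\ref{prop:standard} (ii), the two germs are equal.
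\end{proof}

\begin{corollary}\label{cor:same}
Let $M$ be a hypercomplex variety, $x\in M$, and $I$, $L$ induced
complex structures. Then the branches of $(M,I)$ and of $(M,L)$ at $x$
are smooth, and they are the same germs of subsets of $M$.
\end{corollary}

\begin{proof}
Each induced complex structure anticommutes with another one, so
smoothness follows from Theorem \ref{thm:branches}.

Let $X$ be a branch of $(M,I)$, and $Y_1,\dots,Y_k$ the branches of
$(M,L)$. Each $Y_j$ is cut out in $M$ by real analytic functions. If no
$Y_j$ contained $X$, we could choose real analytic germs $h_j$ on $M$
vanishing on $Y_j$ but not on $X$. Their product would vanish on $M$,
hence on $X$. This is impossible, because real analytic germs on the
manifold $X$ form an integral domain.

So $X\subset Y_j$ for some $j$. By symmetry, $Y_j$ lies in a branch $X'$
of $(M,I)$. Then $X\subset X'$ forces $X=X'=Y_j$. Exchanging $I$ and $L$
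shows that every $Y_j$ occurs.
\end{proof}


\section{Desingularization of hyperk\"ahler varieties}
\label{sec:desing}

We can now prove Verbitsky's theorem.\footnote{As in \cite{V2},
Theorem 3.9, the conclusion of \cite{V1}, Theorem 6.1 is to be read as
``hyperk\"ahler'' for hyperk\"ahler $M$ and ``hypercomplex'' for
hypercomplex $M$.}

\begin{theorem}\label{thm:main}
Let $M$ be a hypercomplex variety, $I$ an induced complex structure, and
$n:\widetilde M\arrow(M,I)$ the normalization.
\begin{description}
\item[(i)] $\widetilde M$ is smooth, and
$dn:T_y\widetilde M\arrow T_{n(y)}M$ is injective for every $y$.

\item[(ii)] $\widetilde M$ has a unique hypercomplex structure for which
$dn$ commutes with the quaternion action.

\item[(iii)] If $M$ is hyperk\"ahler, then $n^*g$ is a hyperk\"ahler
metric for this structure, with holomorphic symplectic forms
$n^*\Omega_{I,J}$.

\item[(iv)] For every induced complex structure $L$, the map
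$n:(\widetilde M,L)\arrow(M,L)$ is the normalization of $(M,L)$. Up to a
unique isomorphism over $M$, the hypercomplex (respectively,
hyperk\"ahler) manifold $\widetilde M$ does not depend on $I$.
\end{description}
\end{theorem}

\begin{proof}
Fix $x\in M$ and an induced complex structure $L$. By Corollary
\ref{cor:same}, $x$ has an open neighbourhood $W=X_1\cup\dots\cup X_k$,
where the $X_i$ represent the branches at $x$ and are closed complex
submanifolds of both $(W,I)$ and $(W,L)$. For $W$ small, $X_i\cap X_j$
is nowhere dense in $X_i$ when $i\ne j$, by the identity theorem. The
two complex structures on $X_i$ have the same underlying real analytic
manifold: in both cases the real analytic functions on $X_i$ are the
local restrictions of those on $M$.

By Proposition \ref{prop:standard} (iii),
\begin{equation}\label{eq:local}
  n^{-1}(W)=X_1\sqcup\dots\sqcup X_k,
\end{equation}
and $n$ is the inclusion on each $X_i$. This proves (i).

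The tangent spaces of the $X_i$ are $L$-invariant. Since $x$ is
arbitrary and $dn$ is injective, there is a unique operator
$\widetilde L$ on $T\widetilde M$ with
$dn\circ\widetilde L=L\circ dn$. On the piece $X_i$ of
\eqref{eq:local}, it is the complex structure of the submanifold
$X_i\subset(W,L)$, so it is real analytic and integrable. By injectivity
of $dn$, the operators $\widetilde L$ satisfy all the linear and
multiplicative relations which hold among the operators $L$. This proves
(ii). We write $L$ for $\widetilde L$ from now on. Note that
$n:(\widetilde M,L)\arrow(M,L)$ is holomorphic, being the inclusion on
each $X_i$.

Let $M$ be hyperk\"ahler. Then $n^*g$ is positive definite by (i). As
$n$ is holomorphic for every induced complex structure, all the forms in
Definition \ref{def:hk} pull back to holomorphic forms. The relation
\eqref{eq:metric} pulls back as well, by (ii). Now Lemma
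\ref{lem:smooth} gives (iii).

Finally, apply Proposition \ref{prop:standard} (iii) to $(W,L)$. It
shows that \eqref{eq:local}, with the complex structure $L$, is the
normalization of $(W,L)$. Hence $(\widetilde M,L)$ is the normalization
of $(M,L)$. The structures in (ii) and (iii) are determined by the real
analytic map $n$, so starting from $L$ instead of $I$ yields the same
ones. This proves (iv).
\end{proof}

\begin{remark}
In \cite{V3}, the definition of a hypercomplex variety requires only two
induced almost complex structures $I$ and $L\ne\pm I$ to be integrable.
The proof above covers this version too. Theorem \ref{thm:branches} and
Corollary \ref{cor:same} apply to all those induced structures which are
integrable. Since $I$ and $L$ generate the algebra $\HH$, the whole
quaternion action lifts to $\widetilde M$, with $I$ and $L$ integrable.
\end{remark}


\begin{thebibliography}{GuR}

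\bibitem[B]{B} Bielawski, R.,
{\em Hypercomplex analytic spaces and schemes},
arXiv:2507.16452 (2025).

\bibitem[C]{C} Calabi, E.,
{\em Isometric imbedding of complex manifolds},
Ann. of Math. {\bf 58} (1953), 1--23.

\bibitem[GrR]{GrR} Grauert, H., Remmert, R.,
{\em Coherent analytic sheaves}, Springer-Verlag, 1984.

\bibitem[GuR]{GuR} Gunning, R. C., Rossi, H.,
{\em Analytic functions of several complex variables},
Prentice-Hall, 1965.

\bibitem[N]{N} Nobile, A.,
{\em Some properties of the Nash blowing-up},
Pacific J. Math. {\bf 60} (1975), 297--305.

\bibitem[R]{R} Rossi, H.,
{\em Vector fields on analytic spaces},
Ann. of Math. {\bf 78} (1963), 455--467.

\bibitem[V1]{V1} Verbitsky, M.,
{\em Desingularization of singular hyperk\"ahler varieties I},
alg-geom/9611015 (1996).

\bibitem[V2]{V2} Verbitsky, M.,
{\em Desingularization of singular hyperk\"ahler varieties II},
alg-geom/9612013 (1996).

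\bibitem[V3]{V3} Verbitsky, M.,
{\em Hypercomplex varieties}, alg-geom/9703016 (1997);
Comm. Anal. Geom. {\bf 7} (1999), 355--396.

\end{thebibliography}

\end{document}
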